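\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Ap}{\mathbb{A}_f^p}
\newcommand{\DS}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
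\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Boundary strata without finite quotients]{Boundary strata of integral models of Shimura varieties without finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every boundary stratum of the minimal compactification of a Pappas--Rapoport integral model of Hodge type is itself a Pappas--Rapoport integral model, at every prime and every quasi-parahoric level. For abelian type, every stratum is open and closed in such a model, whose level is parahoric whenever the original level is. For Hodge type we also show that the closure of a stratum is seminormal and is normalized by the minimal compactification of that stratum. Whether the closure is normal is decided in characteristic zero, and normality can fail at all small levels.
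\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about Shimura varieties proceed by induction on the boundary. For this purpose one would like the boundary to consist of Shimura varieties again.

Let $(G,X)$ be a Shimura datum. The minimal compactification $\Sh_K^{\min}$ of $\Sh_K(G,X)$ was constructed in \cite{BB}, and its canonical model in \cite{Pink}. Its strata are indexed by cusp labels $\Phi$ and have the form
\[
Z_\Phi=\Lambda_\Phi\backslash \Sh_{K_h}(G_h,X_h).
\]
Here $(G_h,X_h)$ is a smaller Shimura datum, and $\Lambda_\Phi$ acts through a finite group, in general nontrivially.

Throughout, $p$ is an arbitrary prime and $E$ is the completion of the reflex field at a place above $p$. The level is $K=K_pK^p$, with $K_p$ quasi-parahoric and $K^p$ neat.

\subsubsection{}
We begin with a statement about level groups, which removes $\Lambda_\Phi$ in characteristic zero.

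\begin{proposition}[Propositions \ref{prop:hodge} and \ref{prop:general}]\label{prop:intro}\leavevmode
\begin{enumerate}
\item If $(G,X)$ is of Hodge type, then $Z_\Phi=\Sh_{K^\sharp}(G_h,X_h)$ for an explicit level $K^\sharp=K_{h,p}K^{\sharp,p}$ with $K^{\sharp,p}$ neat.
\item For any $(G,X)$, the stratum $Z_\Phi$ is open and closed in a Shimura variety $\Sh_{K_H}(H,X_H)$ with $G_h\subset H$ and $H^\der=G_h^\der$. Here $K_H=K_{H,p}K_H^p$, and $K_{H,p}$ is quasi-parahoric. It is parahoric if $K_p$ is.
\end{enumerate}
\end{proposition}

The level at $p$ in (1) is that of the cover $\Sh_{K_h}(G_h,X_h)$. Showing that it does not grow is the delicate point, and it uses the classification of symplectic representations. In (2) the group $G_h$ does have to be enlarged (Example \ref{ex:hilbert}).

\subsubsection{}
Canonical integral models $\cS_K(G,X)$ over $\OO_E$ were defined by Pappas and Rapoport \cite{PR}. They are constructed in \cite{PR,DvHKZ} for Hodge type and in \cite{DY,MW} for abelian type. Their minimal compactifications $\cS_K^{\min}$ come from \cite{FC,Lan,MP,Wu}.

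For Hodge type, Mao \cite[Theorem 1.3]{Mao} proved that each stratum $\cZ_\Phi$ of $\cS_K^{\min}$ is a finite \'etale quotient of a Pappas--Rapoport integral model with quasi-parahoric level. The most general result we know is that of Mao and Wu \cite{MW}, building on \cite{Wu}. It treats all data of abelian type, and again describes $\cZ_\Phi$ as a finite quotient. We remove the quotient in the same generality.

\begin{theorem}[Theorems \ref{thm:hodge} and \ref{thm:abelian}]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $(G,X)$ is of Hodge type, then every stratum of $\cS_K^{\min}$ is a Pappas--Rapoport integral model of Hodge type with quasi-parahoric level:
\[
\cZ_\Phi\cong\cS_{K^\sharp}(G_h,X_h).
\]
\item If $(G,X)$ is of abelian type, then every stratum of $\cS_K^{\min}$ is open and closed in a Pappas--Rapoport integral model $\cS_{K_H}(H,X_H)$ of abelian type with quasi-parahoric level. This level is parahoric if $K_p$ is.
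\end{enumerate}
\end{theorem}

Special cases of (1) were known. For PEL moduli problems of good reduction the strata are moduli spaces of the same kind \cite[Theorem 7.2.4.1]{Lan}. The action of $\Lambda_\Phi$ is trivial at principal levels in the PEL case (see \cite{Lan,CHZ}), and under the splitting conditions of \cite[\S3.1]{Mao}. Part (1) needs no such condition. In (2) the passage to $H$ also makes parahoric level hereditary, whereas \cite{Mao} only shows that $K_{h,p}$ is quasi-parahoric.

Shimura data are taken in Pink's sense, as they must be already for the cusps of modular curves. In (2) the group $K_H^p$ is only asserted to be neat modulo the center.

\subsubsection{}
One may next hope that the closure $\ol{\cZ}_\Phi$ of a stratum is the minimal compactification of that stratum. For Hodge type we determine when this is so.

\begin{theorem}[Section \ref{sec:closures}]\label{thm:closure}
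Let $(G,X)$ be of Hodge type.
\begin{enumerate}
\item The closure $\ol{\cZ}_\Phi$ is seminormal. Its normalization is a morphism
\[
\nu_\Phi:\cS^{\min}_{K^\sharp}(G_h,X_h)\longrightarrow\ol{\cZ}_\Phi
\]
extending the isomorphism of Theorem \ref{thm:main}.
\item The morphism $\nu_\Phi$ is an isomorphism if and only if it is injective on complex points.
\item This is the case for Siegel varieties with parahoric $K_p$ and principal $K^p$. There are data of type $D^{\mathbb H}$ for which it fails for every $p$, every $K_p$ and all sufficiently small $K^p$.
\end{enumerate}
\end{theorem}

In characteristic zero the description of the normalization goes back to \cite[7.6]{Pink}. We do not treat closures for abelian type.

\section{Level groups of the boundary strata}\label{sec:levels}

This section takes place in characteristic zero. Subsection \ref{ss:setup} fixes notation, subsection \ref{ss:hodge} treats Hodge type, and subsection \ref{ss:general} treats arbitrary Shimura data.

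\subsection{Set up}\label{ss:setup}

A Shimura datum $(H,X_H)$ in the sense of \cite[2.1]{Pink} has an equivariant map $X_H\to\Hom(\DS,H_\R)$ with finite fibers. Its image $\ol X_H$ is a datum in the sense of \cite{Deligne}. We count $(\Gm,\{\pm\})$ as the Siegel datum of genus $0$. The datum $(G,X)$ that we compactify is always one of Deligne's.

\subsubsection{Strata}
A cusp label representative $\Phi$ involves an admissible parabolic subgroup $Q\subset G$ and an element $g\in G(\Af)$. We replace $K$ by $gKg^{-1}$ and assume $g=1$.

Let $L$ be the Levi quotient of $Q$. Each $x\in X$ determines a homomorphism $h_x:\DS\to L_\R$, and $G_h$ is the smallest normal $\Q$-subgroup of $L$ through which these factor. Put $G_l=L/G_h$. Let $X_Q$ be the image of $X$ in $\pi_0(X)\times\Hom(\DS,L_\R)$. It is homogeneous under $L(\R)$, and $\Phi$ singles out a $G_h(\R)$-orbit $X_h\subset X_Q$. Let $K_L$ be the image of $K\cap Q(\Af)$ in $L(\Af)$, and let $K_h=K_L\cap G_h(\Af)$.

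Call two points $(x,a)$, $(x',a')$ of $X_Q\times G_h(\Af)$ \emph{equivalent} if
\begin{equation}\label{eq:equiv}
x'=\delta x,\qquad a'=\delta ak^{-1}\qquad\text{for some }\delta\in L(\Q),\ k\in K_L .
\end{equation}
Then $Z_\Phi(\CC)$ is the set of classes of points of $X_h\times G_h(\Af)$; see \cite[6.3]{Pink} or \cite[\S3.1]{Mao}.

\subsubsection{Quasi-parahoric subgroups}
For a reductive group $H$ over $\Q_p$, let $\kappa_H:H(\Q_p)\to\pi_1(H)_I$ be the Kottwitz homomorphism, where $I$ is the inertia group. The quasi-parahoric subgroups attached to a point $y$ of the reduced building are the groups
\[
H_{y,A}=\{h\in H(\Q_p): hy=y,\ \kappa_H(h)\in A\},
\]
where $A\subset\pi_1(H)_I$ is a finite subgroup. The parahoric subgroup is $H_{y,0}$.

By \cite[Proposition 1.1]{Mao} we have $K_{L,p}=L_{y,A}$ for some $y$ and $A$, and we may take $A=0$ if $K_p$ is parahoric. Write $y=(y_h,y_l)$ according to $L^\ad=G_h^\ad\times G_l^\ad$. Then $K_{h,p}$ is quasi-parahoric and attached to $y_h$.

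\subsubsection{Units}
A \emph{unit} of a $\Q$-torus $T$ is an element of $T(\Q)$ lying in the maximal compact subgroup of $T(\Af)$. A surjection of tori maps the units onto a subgroup of finite index in the units \cite[8.9]{Borel}. We use Chevalley's theorem \cite{Chevalley} (see also \cite[2.0.10]{Deligne}) in the following form: \emph{a subgroup of finite index in the units contains all units lying in a suitable open subgroup of $T(\Ap)$.}

\subsection{Shimura data of Hodge type}\label{ss:hodge}

Fix a Siegel embedding $G\subset\GSp(V)$, with similitude character $c$. The group $Q$ preserves a weight filtration on $V$, with graded pieces $\gr_0V$, $\gr_{-1}V$ and $\gr_{-2}V$. The outer two are dual up to $c$. So $L$ embeds in $\GL(\gr_0V)\times\GSp(\gr_{-1}V)$, where the second factor records $c$ even if $\gr_{-1}V=0$. Let $\rho:L\to\GSp(\gr_{-1}V)$ be the projection.

Each $h_x$ is trivial on $\gr_0V$ and defines a polarized Hodge structure on $\gr_{-1}V$. Hence $G_h$ acts trivially on $\gr_0V$, and $\rho$ is injective on $G_h$.

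\begin{lemma}\label{lem:M}
There is a connected normal $\Q$-subgroup $M\subset L$ with the following properties.
\begin{enumerate}
\item We have $\rho(M)=1$, so $M\cap G_h=1$. The group $M(\R)$ acts trivially on $X_Q$.
\item Every arithmetic subgroup of $L/(G_h\times M)$ is finite.
\item The Galois module $\pi_1(M)$ is a permutation module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_s$ be the $\Q$-simple normal subgroups of $G^\der$ that are not contained in $Q$. Let $G_0$ be the product of the others; it maps into $G_h$.

An irreducible constituent of $V_\CC$ is nontrivial on at most one noncompact simple factor of $G^\der$ \cite[1.3.7]{Deligne}. For $i\geq1$ the group $G_i$ is isotropic, so all its simple factors are noncompact. Any simple factor of $G^\der_\CC$ is carried to a noncompact one by some automorphism of $\CC$. Hence a constituent that is nontrivial on a simple factor of $G_{i,\CC}$ is trivial on all other simple factors of $G^\der_\CC$. Since $V$ is faithful, it follows that
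\[
G^\der=G_0\times\prod_{i\geq1}G_i,\qquad G_i=\Res_{F_i/\Q}G_i',
\]
with $F_i$ totally real and $G_i'$ absolutely almost simple.

The group $Q\cap G_i$ comes from a maximal parabolic subgroup of $G'_i$, which stays maximal at every real place \cite[3.7]{BB}. Let $L_i'$ be its Levi quotient, and let $S_i'\cong\Gm$ be the maximal split central torus of $L_i'$. Let $N_i'$ be the product of those $F_i$-simple factors of $L_i'^{\,\der}$ that do not lie in $G_h$ and are noncompact at some real place. Put
\[
M=\prod_{i\geq1}\Res_{F_i/\Q}(S_i'N_i').
\]
This is a normal subgroup of $L$ that commutes with $G_h$.

(1) The character $c$ is trivial on $M$, and $M$ centralizes $h_x$. So $\rho(M(\R))$ lies in a compact unitary group, and the kernel of $\rho|_M$ contains every $\R$-split torus of $M$. This kernel is a normal $\Q$-subgroup. It therefore contains each $\Res S_i'$ and each $\Q$-simple factor of $\Res N_i'$, so it is all of $M$.

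The group $G\cap\Sp(V)$ is stable under the Cartan involution attached to $x\in X$. By the Cartan decomposition, the orbit of $x$ under its real points is connected. Thus $G^\der(\R)$ acts trivially on $\pi_0(X)$, and so does $M(\R)$. Since $M$ also centralizes every $h_x$, the group $M(\R)$ acts trivially on $X_Q$.

(2) The derived group of $L/(G_h\times M)$ is compact over $\R$ by construction. Its connected center is isogenous to a quotient of
\[
Z(G)^\circ\times\prod_i\Res_{F_i/\Q}\bigl(Z(L_i')^\circ/S_i'\bigr).
\]
The first factor is compact modulo the scalars. The others are compact because the parabolic subgroups are maximal at the real places. So the quotient is isogenous to the product of a split torus and a group that is compact over $\R$, which gives (2).

(3) It suffices to show that $N_i'$ is simply connected. For then $\pi_1(S_i'N_i')$ is the cocharacter group $\Z$ of the split torus $S_i'N_i'/N_i'$, and $\pi_1(M)$ is a sum of modules induced from $\Z$.

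If $G_i'$ is simply connected, so are $L_i'^{\,\der}$ and $N_i'$. Otherwise, the table of symplectic representations \cite[1.3.9]{Deligne} leaves three cases. In each we use that the noncompact hermitian factors of the real Levi subgroups lie in $G_h$.

\emph{All real forms are $\mathfrak{su}(n,1)$.} Then $L_i'^{\,\der}$ is compact at all real places, and $N_i'=1$.

\emph{All real forms are $\mathfrak{so}^*(2n)$ with $n\geq5$, and $G_i'$ is a form of $\SO_{2n}$.} Then $L_i'^{\,\der}$ is the product of a form of $\SL_{2r}$ and of the derived group of a form of $\SO_{2n-4r}$. At the real places the latter form is $\SO^*(2n-4r)$, whose noncompact simple factors are hermitian. So $N_i'$ is trivial or a form of $\SL_{2r}$.

\emph{All real forms are $\mathfrak{so}(2n-2,2)$ with $n\geq4$, and $G_i'$ is a half-spin group.} If the parabolic subgroup stabilizes an isotropic plane at the real places, the only noncompact simple factor of its Levi subgroup is the hermitian factor $\mathfrak{sl}_2(\R)$. Then $N_i'=1$. If it stabilizes an isotropic line, then $N_i'=L_i'^{\,\der}$ is geometrically the image of $\Spin_{2n-2}$. A half-spin representation of $\Spin_{2n}$ restricts to the sum of the two half-spin representations of $\Spin_{2n-2}$, and this sum is faithful. So $N_i'$ is simply connected.
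\end{proof}

Now define, inside $L(\Af)$,
\begin{equation}\label{eq:Ksharp}
K^\sharp=G_h(\Af)\cap M(\Q)K_L .
\end{equation}

\begin{proposition}\label{prop:hodge}
The set $K^\sharp$ is an open compact subgroup of $G_h(\Af)$ containing $K_h$ as a normal subgroup. We have $K^\sharp=K_{h,p}K^{\sharp,p}$ with $K^{\sharp,p}\subset G_h(\Ap)$ neat. The map $\Sh_{K_h}(G_h,X_h)\to Z_\Phi$ induces an isomorphism $\Sh_{K^\sharp}(G_h,X_h)\cong Z_\Phi$.
\end{proposition}

\begin{proof}
Let $b=mk$ and $b'=m'k'$ lie in $K^\sharp$, with $m,m'\in M(\Q)$ and $k,k'\in K_L$. As $M$ commutes with $G_h$, we have $bb'=m'mkk'$ and $b^{-1}=m^{-1}k^{-1}$. So $K^\sharp$ is a group. It contains $K_h$, and it normalizes $K_h$ because $k$ and $m$ do. Moreover $\rho(b)=\rho(k)$, and $\rho$ is injective on $G_h$. Hence $K^\sharp$ is compact and its projection to $G_h(\Ap)$ is neat.

We claim that $m\in K_{L,p}$. The element $k_p=m^{-1}b_p$ fixes $y=(y_h,y_l)$. The group $G_h$ acts trivially on the building of $G_l^\ad$, and $M$ acts trivially on that of $G_h^\ad$. So $m$ fixes $y$. Next, $k_p$ lies in a compact subgroup of $G_h(\Q_p)\times M(\Q_p)$, so $m$ lies in a compact subgroup of $M(\Q_p)$. Thus $\kappa_M(m)$ is torsion. But $\pi_1(M)_I$ is torsion-free by Lemma \ref{lem:M}(3). Hence $\kappa_L(m)=0$ and $m\in L_{y,0}\subset K_{L,p}$, as claimed.

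It follows that $b_p=mk_p\in K_{h,p}$. Since $K^\sharp$ contains $K_{h,p}$, we obtain $K^\sharp=K_{h,p}K^{\sharp,p}$.

Suppose now that two points of $X_h\times G_h(\Af)$ satisfy \eqref{eq:equiv}. Then $\delta$ and $k$ have the same image in $L/(G_h\times M)$. So the image of $\delta$ lies in a neat arithmetic subgroup, and is trivial by Lemma \ref{lem:M}(2). Write $\delta=\gamma m$ with $\gamma\in G_h(\Q)$ and $m\in M(\Q)$. By Lemma \ref{lem:M}(1),
\[
x'=\gamma x,\qquad a'=\gamma a\,(mk^{-1}),\qquad mk^{-1}\in K^\sharp .
\]
Conversely, if $b=mk\in K^\sharp$, then $(x,ab)=(mx,mak)$ is equivalent to $(x,a)$. So $Z_\Phi$ and $\Sh_{K^\sharp}(G_h,X_h)$ are normal finite quotients of $\Sh_{K_h}(G_h,X_h)$ with the same fibers on complex points. They are therefore equal.
\end{proof}

\subsection{General Shimura data}\label{ss:general}

The preceding proposition does not extend verbatim beyond Hodge type.

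\begin{example}\label{ex:hilbert}
Let $F$ be a totally real cubic field with a totally positive unit $u$ that is not a square. For instance, take $u=\theta+2$ with $\theta^3-4\theta-1=0$; it reduces to the non-square $5$ modulo a prime above $7$. Taking norms shows that $u\notin\Q^\times F^{\times2}$. Choose a prime $\ell\neq p$ with $\ell\equiv3\bmod4$ that splits completely in the totally real field $F(\sqrt u)$. After replacing $u$ by an odd power, we may assume $u\equiv1\bmod\ell$.

Let $G=\Res_{F/\Q}\GSp_4$, let $Q$ be the Klingen parabolic subgroup, and let $K$ be the principal level $\ell$. Then $G_h=\{g\in\Res_{F/\Q}\GL_2:\det g\in\Gm\}$. The element $\diag(u,u,1,1)$ of $Q(\Q)\cap K$ acts on $X_h$ through $\diag(u,1)\in\mathrm{PGL}_2(F)$, which is not in the image of $G_h(\Q)$. So $\Sh_{K_h}(G_h,X_h)\to Z_\Phi$ is not a change-of-level map.
\end{example}

We therefore enlarge the center of $G_h$. The use of Chevalley's theorem to obtain open and closed immersions follows \cite{Deligne}. In the next proposition $G_h$ may be replaced by any larger connected normal subgroup of $L$ with the same derived group. This covers the coarser strata of \cite{Wu}.

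\begin{proposition}\label{prop:general}
Let $(G,X)$ be any Shimura datum. There are an embedding $(G_h,X_h)\subset(H,X_H)$ with $H^\der=G_h^\der$, and a level $K_H=K_{H,p}K_H^p$ containing $K_h$, with the following properties.
\begin{enumerate}
\item The group $K_{H,p}$ is quasi-parahoric and attached to $y_h$. It is parahoric if $K_p$ is.
\item The image of $K_H^p$ in $H^\ad(\Ap)$ is neat.
\item The map $\Sh_{K_h}(G_h,X_h)\to\Sh_{K_H}(H,X_H)$ factors through an open and closed immersion of $Z_\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a central extension of $G_l$.} Choose a $z$-extension $\wt G_l\to G_l$ \cite[3.1]{MS}. Thus $\wt G_l^\der$ is simply connected, and the kernel $C$ is a central induced torus. Put $T=\wt G_l/\wt G_l^\der$. Let $\Gamma_l$ be the intersection of $G_l(\Q)$ with the image of $K_L$. We claim that the extension can be chosen so that
\begin{equation}\label{eq:lift}
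\text{every element of $\Gamma_l$ has a lift to $\wt G_l(\Q)$ whose image in $T$ is a unit.}
\end{equation}

The arithmetic group $\Gamma_l$ is finitely generated. Lift a finite set of generators, using Hilbert's Theorem 90, and let $t_i\in T(\Q)$ be the images of the lifts. Each $t_i$ maps to a unit of $G_l/G_l^\der$, and $T$ is isogenous to $C\times(G_l/G_l^\der)$. So for some $n$ we have $t_i^n=z_iu_i$, with $z_i\in C(\Q)$ and $u_i$ a unit. Choose a number field $F$ such that $z_i=s_i^n$ with $s_i\in C(F)$ for all $i$. Push out the extension along $C\to\Res_{F/\Q}C_F$. The result is again a $z$-extension, in which $t_i/s_i$ is a unit. This proves \eqref{eq:lift}.

\emph{Step 2: lifting the equivalence relation.} Put $\wt L=L\times_{G_l}\wt G_l$. It is a central extension of $L$ by $C$ and contains $G_h$ as a normal subgroup. Let $t:\wt L\to T$ be the natural map. Let $\wt K\subset\wt L(\Af)$ consist of the elements that map to $K_L$ and to the maximal compact subgroup of $T(\Af)$. Since $\wt L\to L\times T$ is finite, $\wt K=\wt K_p\wt K^p$ is open and compact. We have $\wt K\cap G_h(\Af)=K_h$.

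In \eqref{eq:equiv} the element $\delta$ maps to $\Gamma_l$. By \eqref{eq:lift} it has a lift $\wt\delta\in\wt L(\Q)$ such that $t(\wt\delta)$ is a unit, and then $a'^{-1}\wt\delta a\in\wt K$. So the relation \eqref{eq:equiv} is unchanged if $(L,K_L)$ is replaced by $(\wt L,\wt K)$.

We have $\wt K_p=\wt L_{y,\wt A}$, where $\wt A$ is the group of torsion elements of $\pi_1(\wt L)_I$ that map to $A$. The map $X_*(C)_I\to\pi_1(\wt L)_I$ is rationally injective and its source is torsion-free. So its image, which is the kernel of $\pi_1(\wt L)_I\to\pi_1(L)_I$, is torsion-free. Hence $\wt A=0$ if $A=0$.

\emph{Step 3: the datum and the level at $p$.} Let $D$ be the product of the simple factors of $\wt L^\der$ that do not lie in $G_h$. The isogeny $D\to\wt G_l^\der$ is an isomorphism, so $D$ is simply connected and $D\cap G_h=1$. Put $H=\wt L/D$, with projection $q:\wt L\to H$. Then
\[
G_h\subset H,\qquad H/G_h=T,\qquad H^\der=G_h^\der,\qquad\pi_1(H)=\pi_1(\wt L).
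\]
The group $\wt L(\R)$ acts transitively on $X_Q$. Its subgroup $D(\R)$ is connected and centralizes $G_h$, so it acts trivially. Let $X_H\supset X_Q$ be the $H(\R)$-space induced from the open subgroup $q(\wt L(\R))$. Then $(H,X_H)$ is a Shimura datum with the same reflex field as $(G_h,X_h)$.

Put $K_{H,p}=H_{y_h,\wt A}$. This group satisfies (1), contains $q(\wt K_p)$, and meets $G_h(\Q_p)$ in $K_{h,p}$.

\emph{Step 4: the level away from $p$.} Let $Z$ be the connected center of $\wt L$; it surjects onto $T$. Choose open normal subgroups $U_1\subset U_0$ of $\wt K^p$ such that:
\begin{itemize}
\item[(a)] $q(U_0)\cap G_h(\Ap)\subset K_h^p$;
\item[(b)] every unit of $T$ lying in $t(U_1)$ is the image of an element of $Z(\Q)\cap\wt K_pU_0$.
\end{itemize}
We can arrange (a) because the preimage of $G_h$ in $\wt L$ is $G_h\times D$, and $K_h^p\times D(\Ap)$ is open in its group of $\Ap$-points. We can then arrange (b) by Chevalley's theorem.

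Let $J$ be the group $\wt K\cap G_h(\Af)\wt L(\Q)$, and let $J^p$ be its projection to $\wt K^p$. Put $K_H^p=q(J^pU_1)$. This is compact, and it is open because $D$ is connected. It satisfies (2) because its image in $H^\ad(\Ap)$ lies in that of $K_L^p$.

\emph{Step 5: comparison of the fibers.} If two points are equivalent through $(\wt\delta,\wt k)$, then $\wt k\in J$. So they have the same image in $\Sh_{K_H}(H,X_H)$.

Conversely, let $(x,a)$ and $(x',a')$ in $X_Q\times G_h(\Af)$ satisfy
\[
x'=\eta x,\qquad a'=\eta ak^{-1},\qquad \eta\in H(\Q),\ k\in K_H .
\]
Write $k^p=q(j^pu)$ with $j\in J$ and $u\in U_1$, and choose $\wt\delta\in\wt L(\Q)$ with $j\in G_h(\Af)\wt\delta$. Replace $(x',a')$ by the equivalent point $(\wt\delta^{-1}x',\wt\delta^{-1}a'j)$. This replaces $(\eta,k)$ by $(q(\wt\delta)^{-1}\eta,q(j)^{-1}k)$, so we may assume $k^p\in q(U_1)$.

Now $\eta$ and $k$ have the same image in $T$, which is therefore a unit lying in $t(U_1)$. By (b) it equals $t(z)$ for some $z\in Z(\Q)\cap\wt K_pU_0$. Replace $(x',a')$ by the equivalent point $(z^{-1}x',a')$, and $(\eta,k)$ by $(q(z)^{-1}\eta,q(z)^{-1}k)$. We then have $\eta\in G_h(\Q)$ and
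\[
k\in G_h(\Af)\cap K_{H,p}\,q(U_0)\subset K_h,
\]
by Step 3 and (a). So the two points are equivalent.

Thus $Z_\Phi\to\Sh_{K_H}(H,X_H)$ is defined over the reflex field and injective on complex points. It maps each geometric component finitely onto a geometric component, since $H^\der=G_h^\der$. As both varieties are normal, (3) follows.
\end{proof}

\section{Integral models of the boundary strata}

In subsection \ref{ss:inputs} we list the results on integral models that we use. In subsection \ref{ss:strata} we combine them with Section \ref{sec:levels} to prove Theorem \ref{thm:main}.

\subsection{Pappas--Rapoport integral models}\label{ss:inputs}

Fix a quasi-parahoric level $K_p$. A Pappas--Rapoport integral model is a system $\{\cS_{K_pK^p}\}_{K^p}$ of normal, flat, separated $\OO_E$-models with prime-to-$p$ Hecke action, satisfying the following conditions \cite{PR,DvHKZ,DY}.
\begin{itemize}
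\item[(i)] The transition maps are finite \'etale for neat $K^p$.
\item[(ii)] For every discrete valuation ring $R$ over $\OO_E$ of mixed characteristic, each $R[1/p]$-point of $\varprojlim_{K^p}\cS_{K_pK^p}$ extends to an $R$-point.
\item[(iii)] The shtuka on the generic fiber extends. It identifies the formal completions at $\ol{\mathbb F}_p$-points with formal completions of integral local Shimura varieties.
\end{itemize}
For a non-neat $K^p$, the model is the quotient of $\varprojlim\cS_{K_pK'^p}$ by $K^p$, as on the generic fiber.

For a datum $(H,X_H)$ in Pink's sense, $\cS_K(H,X_H)$ denotes the normalization of $\cS_K(H,\ol X_H)$ in $\Sh_K(H,X_H)$. For small $K^p$ this only changes the set of geometric components, on which inertia acts trivially by the reciprocity law. So it is a finite \'etale cover, and it inherits (i)--(iii).

\begin{theorem}[{\cite[Theorem 1.3]{Mao} for Hodge type; \cite[Theorem B]{Wu} and \cite[Theorem D]{MW} in general}]\label{thm:input}
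For data of abelian type and their boundary data, Pappas--Rapoport integral models exist at every quasi-parahoric level. They are unique and functorial. The minimal compactification $\cS_K^{\min}$ is normal, flat and projective over $\OO_E$. It is stratified by normal flat schemes
\[
\cZ_\Phi=\Lambda_\Phi\backslash\cS_{K_h}(G_h,X_h)
\]
with generic fibers $Z_\Phi$, where $\cS_{K_h}(G_h,X_h)$ is the Pappas--Rapoport integral model and $\Lambda_\Phi$ acts through a finite group.
\end{theorem}

\begin{lemma}\label{lem:finite}
In the situation of Proposition \ref{prop:general}, suppose that $(G,X)$ is of abelian type. Then the morphism $f:\cS_{K_h}(G_h,X_h)\to\cS_{K_H}(H,\ol X_H)$ given by functoriality is finite.
\end{lemma}

\begin{proof}
The datum $(H,\ol X_H)$ is of abelian type, because it has the same derived group and the same adjoint datum as $(G_h,X_h)$. To prove finiteness we may shrink $K_h^p$ and $K_H^p$.

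Formal completions of integral local Shimura varieties are unchanged by homomorphisms inducing isomorphisms of adjoint groups, and by changes of the quasi-parahoric group attached to a given point \cite[\S\S4--5]{PRlocal}. So $f$ is \'etale by (iii). By Zariski's main theorem, $\cS_{K_h}$ is open in the normalization $Y$ of $\cS_{K_H}$ in $\Sh_{K_h}$. Every closed point of the special fiber of $Y$ lifts to a point $s\in Y(\OO_F)$ with $F/E$ finite. We must show that $s$ factors through $\cS_{K_h}$.

The prime-to-$p$ towers over $\Sh_{K_h}$ and $\Sh_{K_H}$ have Galois groups $K_h^p/\ol\Gamma_h$ and $K_H^p/\ol\Gamma_H$. Here $\Gamma_h=Z(G_h)(\Q)\cap K_h$ and $\Gamma_H=Z(H)(\Q)\cap K_H$, and closures are taken in the $\Ap$-points. By Chevalley's theorem, the closure of a group of units is its profinite completion. Applying this to $Z(H)^\circ$ and to $T=H/G_h$, we find that $\ol\Gamma_H\cap G_h(\Ap)$ is the closure of $\Gamma_H\cap G_h(\Q)$. The latter group contains $\Gamma_h$ with finite index. So the map between the two Galois groups has finite kernel.

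The image of $s$ in $\cS_{K_H}$ is integral, so by (i) the inertia group of $F$ acts trivially on its fiber in the second tower. It therefore acts through a finite group on the fiber of $s_F$ in the first tower. After enlarging $F$, the point $s_F$ lifts to that tower over $F^{\mathrm{ur}}$. By (ii) it extends to an $\OO_{F^{\mathrm{ur}}}$-point of $\cS_{K_h}$, which agrees with $s$ because $Y$ is separated.
\end{proof}

\subsection{Identification of the strata}\label{ss:strata}

\begin{theorem}\label{thm:hodge}
Let $(G,X)$ be of Hodge type, and define $K^\sharp$ by \eqref{eq:Ksharp}. Then
\[
\cZ_\Phi\cong\cS_{K^\sharp}(G_h,X_h).
\]
The group $\Lambda_\Phi$ acts on $\cS_{K_h}(G_h,X_h)$ through the group $K^{\sharp,p}/K_h^p$ of prime-to-$p$ Hecke operators.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hodge}, $K_h$ and $K^\sharp$ have the same quasi-parahoric component at $p$, and both are neat away from $p$. So $\cS_{K_h}\to\cS_{K^\sharp}$ is a finite \'etale Galois cover with group $K^{\sharp,p}/K_h^p$. It is $\Lambda_\Phi$-invariant on the generic fiber, hence everywhere. The induced morphism $\cZ_\Phi\to\cS_{K^\sharp}$ is finite, and is an isomorphism on generic fibers by Proposition \ref{prop:hodge}. Both schemes are normal and flat, so it is an isomorphism. The last assertion follows.
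\end{proof}

\begin{theorem}\label{thm:abelian}
Let $(G,X)$ be of abelian type, and let $(H,X_H)$ and $K_H$ be as in Proposition \ref{prop:general}. Then the immersion of $Z_\Phi$ extends to an open and closed immersion
\[
\cZ_\Phi\hookrightarrow\cS_{K_H}(H,X_H).
\]
\end{theorem}

\begin{proof}
Since $\cS_{K_h}$ is normal, the finite morphism of Lemma \ref{lem:finite} lifts to a finite morphism $\cS_{K_h}\to\cS_{K_H}(H,X_H)$. This is $\Lambda_\Phi$-invariant on the generic fiber, so it descends to a finite morphism from $\cZ_\Phi$. The latter is an open and closed immersion on generic fibers. Its source and target are normal and flat, so it is an open and closed immersion.
\end{proof}

\begin{remark}
Let $p>2$ and let $K_p$ be parahoric. Then $K_{H,p}$ is parahoric, and $\cS_{K_H}(H,\ol X_H)$ is the integral model of \cite{KPZ}, by \cite{DY}. So Theorem \ref{thm:abelian} describes the boundary in terms of Kisin--Pappas--Zhou models of abelian type, without the $R$-smoothness and very good embedding conditions of \cite[Theorem 1.3]{Mao}. We do not claim that the Siegel embeddings induced at the boundary are very good.
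\end{remark}

\section{Closures of the boundary strata}\label{sec:closures}

In this section $(G,X)$ is of Hodge type, and closed subsets carry their reduced structure. We prove Theorem \ref{thm:closure}: part (1) in subsections \ref{ss:norm} and \ref{ss:semi}, part (2) in subsection \ref{ss:crit}, and part (3) in subsection \ref{ss:examples}.

\subsection{Normalization}\label{ss:norm}

Let $\cA_g^*=\bigsqcup_{j\leq g}\cA_j$ be the minimal compactification of the coarse moduli space of principally polarized abelian varieties, base changed to $\OO_E$. For $g'\leq g$, the inclusion of the stratum $\cA_{g'}$ extends to a finite morphism $\cA_{g'}^*\to\cA_g^*$ that respects the strata. It is given by Siegel's operator, that is, by multiplying with $g-g'$ Tate curves and setting $q=0$ \cite[Chapter V]{FC}.

Choose an adjusted Siegel embedding in the sense of \cite[\S3.2]{Mao}, and put $2g=\dim V$ and $2g'=\dim\gr_{-1}V$. We use the following facts from \cite[\S\S3.2, 3.5 and Proposition 1.4]{Mao}.
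\begin{itemize}
\item The scheme $\cS_K^{\min}$ is finite over $\cA_g^*$, and does not depend on the adjusted embedding.
\item The boundary embedding $\rho|_{G_h}$ is again adjusted, and it induces a finite morphism $\cZ_\Phi\to\cA_{g'}$ compatible with $\cS_K^{\min}\to\cA_g^*$.
\item The closure of a stratum is a union of strata.
\end{itemize}

\begin{proposition}\label{prop:norm}
The scheme $\cS^{\min}_{K^\sharp}(G_h,X_h)$ is the normalization of $\ol{\cZ}_\Phi$.
\end{proposition}

\begin{proof}
We have $\rho(K^\sharp)\subset\rho(K_L)$, so $K^\sharp$ preserves the lattice induced on $\gr_{-1}V$. Hence $\cS^{\min}_{K^\sharp}(G_h,X_h)$ is finite over $\cA_{g'}^*$, and so over $\cA_g^*$. The normalization of $\ol{\cZ}_\Phi$ is also finite over $\cA_g^*$. Both schemes are normal. By Theorem \ref{thm:hodge}, both contain $\cZ_\Phi$ as a dense open subscheme, with the same map to $\cA_g^*$. So both are the normalization of $\cA_g^*$ in $\cZ_\Phi$.
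\end{proof}

\subsection{Seminormality}\label{ss:semi}

A reduced ring is \emph{seminormal} if, whenever $b^3=c^2$, there is an element $a$ with $a^2=b$ and $a^3=c$ \cite{Swan}. Such an $a$ is unique. Therefore seminormality passes to inverse limits and to rings of invariants. The idea below, that a union of faces of a normal monoid is seminormal, is familiar from toric geometry.

\begin{proposition}\label{prop:semi}
Every closed union of strata $Y\subset\cS_K^{\min}$ is seminormal.
\end{proposition}

\begin{proof}
Let $z$ be a geometric point above a closed point of $Y$, lying in the stratum $\cZ_\Psi$. Let $R$ be the completed strict local ring of $\cS_K^{\min}$ at $z$, and let $\mathfrak a\subset R$ be the ideal of $Y$. Seminormality of reduced noetherian rings descends along faithfully flat maps, so it suffices to show that $R/\mathfrak a$ is seminormal.

\emph{Fourier--Jacobi expansions.} Lift $z$ to a point of the finite cover of $\cZ_\Psi$ in Theorem \ref{thm:input}. Let $R_0$ be the completed strict local ring there, and let $\Lambda_0\subset\Lambda_\Psi$ be the stabilizer of the lift. Over $R_0$, the boundary chart of a toroidal compactification $\pi:\cS_K^{\tor}\to\cS_K^{\min}$ is built from a tower
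\[
\Xi\longrightarrow C\longrightarrow\Spec R_0 .
\]
Here $C$ is a torsor under an abelian scheme \cite[\S3.6]{Mao}, and $\Xi\to C$ is a torsor under a split torus with character group $\mathbf S$. So $\Xi$ is normal and connected, and
\[
\Gamma(\Xi,\OO)=\bigoplus_{\chi\in\mathbf S}\FJ_\chi
\]
is a graded normal domain. The cone decomposition $\Sigma(\Psi)$ covers a cone $\mathbf P\subset\mathbf S^\vee_\R$ with nonempty interior. Let $\mathbf P^\vee\subset\mathbf S$ be the monoid of characters that are nonnegative on $\mathbf P$. By \cite[5.2.8]{MP}, pulling back to the charts gives an isomorphism
\begin{equation}\label{eq:FJ}
R\cong\Bigl(\prod_{\chi\in\mathbf P^\vee}\FJ_\chi\Bigr)^{\Lambda_0}.
\end{equation}

\emph{The ideal of $Y$.} Let $Y^\tor$ be the reduced preimage of $Y$ under $\pi$. The charts respect the stratifications \cite[Proposition 2.1.2]{LS}. So on them $Y^\tor$ is the union of the torus orbits $\Xi_\tau$, for $\tau$ in a $\Lambda_0$-stable subset $\mathcal T\subset\Sigma(\Psi)$.

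We have $\pi_*\OO=\OO$, and $Y^\tor\to Y$ is surjective. So the ideal of $Y$ is the direct image of the ideal of $Y^\tor$. By the theorem on formal functions, $f=(f_\chi)\in R$ lies in $\mathfrak a$ if and only if it vanishes on the closure of $\Xi_\tau$ for all $\tau\in\mathcal T$. The ideal of that closure is spanned by the components with $\chi\notin\tau^\perp$. Put
\[
\mathbf F_\tau=\mathbf P^\vee\cap\tau^\perp,\qquad\mathbf L=\bigcup_{\tau\in\mathcal T}\mathbf F_\tau .
\]
Then $\mathfrak a=\{f\in R: f_\chi=0\text{ for all }\chi\in\mathbf L\}$. Since $\mathbf L$ is $\Lambda_0$-stable, an invariant family indexed by $\mathbf L$ extends by zero to an element of \eqref{eq:FJ}. Hence
\[
R/\mathfrak a=\Bigl(\prod_{\chi\in\mathbf L}\FJ_\chi\Bigr)^{\Lambda_0}
=\Bigl(\varprojlim_{\mathbf F}R_{\mathbf F}\Bigr)^{\Lambda_0},
\qquad R_{\mathbf F}=\prod_{\chi\in\mathbf F}\FJ_\chi .
\]
Here $\mathbf F$ runs over the finite intersections of the $\mathbf F_\tau$ with $\tau\in\mathcal T$. These are faces of $\mathbf P^\vee$, so the projections between the $R_{\mathbf F}$ are ring homomorphisms. It remains to show that each $R_{\mathbf F}$ is seminormal.

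\emph{A single face.} The monoid $\mathbf F$ is saturated in $\mathbf S$. So $B=\bigoplus_{\chi\in\mathbf F}\FJ_\chi$ is integrally closed in $\Gamma(\Xi,\OO)$, and is a normal domain. Grade $B$ by a lattice point $\lambda$ in the interior of $\mathbf P$. Only finitely many $\chi\in\mathbf P^\vee$ take a given value on $\lambda$, so
\[
R_{\mathbf F}=\Bigl\{\sum_n b_nt^n: b_n\in B\text{ homogeneous of degree }n\Bigr\}\subset B[[t]].
\]
A power series ring over a seminormal ring is seminormal \cite{BN}. So if $b,c\in R_{\mathbf F}$ are nonzero and $b^3=c^2$, there is $a\in B[[t]]$ with $a^2=b$ and $a^3=c$. Let $b_m$ be the first nonzero coefficient of $b$. The equation $ab=c$ gives
\[
a_nb_m=c_{n+m}-\sum_{i<n}a_ib_{n+m-i}.
\]
By induction on $n$, the coefficient $a_n$ is homogeneous of degree $n$. Thus $a\in R_{\mathbf F}$.
\end{proof}

\subsection{A criterion for normality}\label{ss:crit}

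\begin{proposition}\label{prop:crit}
The morphism $\nu_\Phi$ is an isomorphism if and only if it is injective on complex points. In particular, $\ol{\cZ}_\Phi$ is normal if and only if its generic fiber is.
\end{proposition}

\begin{proof}
Suppose that $\nu_\Phi$ is injective on complex points. Let $Y_j\subset\ol{\cZ}_\Phi$ and $Y_j'\subset\cS^{\min}_{K^\sharp}$ be the reduced preimages of the stratum $\cA_j\subset\cA_g^*$. Each is a union of finitely many disjoint strata. These strata are finite over $\cA_j$, hence closed in the union, hence also open. So $Y_j$ and $Y_j'$ are normal and flat over $\OO_E$.

The map $Y_j'\to Y_j$ is finite, and it is bijective on complex points. It is therefore birational, and so an isomorphism. Thus $\nu_\Phi$ is a finite bijection that induces isomorphisms on all residue fields. Its source is reduced, and its target is seminormal by Proposition \ref{prop:semi}. Hence it is an isomorphism \cite{Swan}. The converse is clear.
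\end{proof}

\subsection{Examples}\label{ss:examples}

Let $P\subset Q$ be the preimage of $G_h$. Let $X_h^*\subset X^*$ denote the unions of $X_h$ and of $X$ with their rational boundary components. By \cite[7.6]{Pink}, $\nu_\Phi$ is given on complex points by
\[
G_h(\Q)\backslash X_h^*\times G_h(\Af)/K^\sharp\longrightarrow G(\Q)\backslash X^*\times G(\Af)/K,
\qquad[x,\bar a]\longmapsto[x,a],
\]
where $a\in P(\Af)$ is any lift of $\bar a$.

\begin{proposition}\label{prop:siegel}
Let $G=\GSp(V)$, let $K_p$ be parahoric, and let $K^p$ be a principal congruence subgroup of level $n\geq3$. Then $\nu_\Phi$ is an isomorphism for every $\Phi$.
\end{proposition}

\begin{proof}
The group $Q$ is the stabilizer of an isotropic subspace $I$, and $P$ consists of its elements that act trivially on $V/I^\perp$. Suppose that $(x_1,a_1)$ and $(x_2,a_2)$ in $X_h^*\times P(\Af)$ have the same image. After translating by $P(\Q)$, we may assume that $x_1$ and $x_2$ belong to the same isotropic subspace $I'\supset I$. By Proposition \ref{prop:hodge} we may assume $I'\neq I$, and after conjugating $K$ we may assume $a_1=1$. Then $x_2=\gamma x_1$ and $a_2=\gamma k$, where $\gamma\in G(\Q)$ stabilizes $I'$ and $k\in K$.

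Each $K_\ell$ is the stabilizer of a self-dual lattice chain, or a principal congruence subgroup of the stabilizer of a lattice. In both cases the lattices admit a symplectic basis adapted to $I\subset I'$. In particular $c(K\cap P(\Af))=c(K)$. So we may multiply $a_2$ and $k$ on the right by an element of $K\cap P(\Af)$ and assume $c(k)=1$. Then $a_2$ acts on $I$ by the scalar $c(\gamma)$. Hence $\varphi=k|_I$ is a rational isomorphism from $I$ onto the subspace $\gamma^{-1}I$ of $I'$.

Let $R\subset\Sp(V)$ consist of the elements that stabilize $I'$, have determinant $1$ on $I'$, and act trivially on $I'^\perp/I'$. Let $R_\varphi=\{r\in R:r|_I=\varphi\}$. This variety has a rational point, and it is a torsor under an extension of $\SL(I'/I)$ by a unipotent group.

We claim that $R_\varphi(\Q_\ell)$ meets $K_\ell$ for every $\ell$. The map $\varphi$ respects the lattices induced on $I$ and on $\gamma^{-1}I$, and it is congruent to the inclusion modulo $n$. Choosing complements adapted to the lattices, we extend it to an automorphism of $I'$ with the same properties. We make the determinant $1$ by rescaling a basis vector outside $I$. Finally we extend to $V$ by means of the adapted basis. This proves the claim.

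Strong approximation now gives $r\in R_\varphi(\Q)\cap K$, and $r$ fixes $x_1$. Put $\delta=\gamma r\in Q(\Q)$. Then $x_2=\delta x_1$ and $a_2=\delta(r^{-1}k)$, with $r^{-1}k\in K\cap Q(\Af)$. As in the proof of Proposition \ref{prop:hodge}, the image of $\delta$ lies in $G_h(\Q)\times M(\Q)$. Since $M(\Q)$ acts trivially on $X_h^*$, the two points agree in $\Sh_{K^\sharp}^{\min}$. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\begin{proposition}\label{prop:DH}
Let $B$ be a definite quaternion algebra over $\Q$. Let $V$ be a skew-hermitian $B$-module of rank $n\geq5$ and Witt index at least $2$. Let $G$ be the identity component of its similitude group, with the usual datum of type $D_n^{\mathbb H}$. Let $Q$ be the stabilizer of an isotropic $B$-line, and take $g=1$ in the cusp label $\Phi$. Then for every $K_p$ and all sufficiently small $K^p$, the closure $\ol{\cZ}_\Phi$ is not normal.
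\end{proposition}

\begin{proof}
Write the line as $I=e_1B$, and choose an isotropic plane $I'=e_1B+e_2B$. After choosing a dual isotropic plane, we view $N=\SL_2(B)$ as a subgroup of the stabilizer of $I'$. Let
\[
B^1=\{\diag(1,b):\mathrm{Nrd}(b)=1\}\subset N .
\]
Then $B^1\subset P$, because $G_h$ contains the special unitary group of $I^\perp/I$. Fix $x\in X_h^*$ in a boundary component belonging to $I'$.

The group $N(\R)$ fixes $x$, and $N$ satisfies strong approximation. So $B^1(\Af)\subset N(\Q)K$, and all the points $[x,a]$ with $a\in B^1(\Af)$ have the same image under $\nu_\Phi$.

Suppose that $\nu_\Phi$ is injective. Then each $a\in B^1(\Af)$ can be written as $\gamma k$, where $\gamma\in G_h(\Q)$ and $k\in K^\sharp$ both stabilize $I'/I$. Let these elements act on $I'/I\cong B$. The reduced norm of $\gamma$ is a positive rational number and a unit at every prime, so it is $1$. Hence
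\[
B^1(\Af)=B^1(\Q)\,U,
\]
where $U$ is the group of elements of reduced norm $1$ induced by $K^\sharp$ on $I'/I$.

As $K^p$ shrinks, $U$ stays inside a fixed open compact subgroup $U_0\subset B^1(\Af)$. The displayed equality gives $[U_0:U]\leq\#(B^1(\Q)\cap U_0)$, and the right side is finite because $B$ is definite. On the other hand $\rho(K^\sharp)\subset\rho(K_L)$, so the prime-to-$p$ part of $U$ shrinks to the identity and $[U_0:U]$ tends to infinity. Thus $\nu_\Phi$ is not injective once $K^p$ is small enough, and $\ol{\cZ}_\Phi$ is not normal by Proposition \ref{prop:norm}.
\end{proof}

\end{document}
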